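\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{const}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vmat}[1]{\begin{vmatrix} #1 \end{vmatrix}}
\newcommand{\qn}[1]{[#1]_q}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}

\title{Distance-Biregular Graphs from Alternating Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We use Delsarte--Goethals sets of alternating forms to construct a two-parameter family of distance-biregular graphs, with one member for every power of two $q$ and every even dimension $m\geq 4$. The graphs with $m\geq 6$ are new. We also characterize the families of subspaces whose cosets form a distance-biregular graph with both covering radii equal to four. This extends a theorem of Fern\'andez, Ihringer, Lato, and Munemasa, and gives a new sporadic example on $4096+1408$ vertices. Finally, we rule out a feasible intersection array on $729+378$ vertices.
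\end{abstract}

\section{Introduction}

A distance-biregular graph is a bipartite graph that looks distance-regular from each of its vertices, with one set of intersection numbers for each cell of the bipartition. These graphs were introduced by Delorme~\cite{Del} and by Godsil and Shawe-Taylor~\cite{GST}. They include the bipartite distance-regular graphs and the incidence graphs of thick generalized polygons, partial geometries, and certain quasi-symmetric designs.

The first case not covered by these classical subjects is that of non-regular graphs of girth four in which all vertices have eccentricity four. Examples are scarce. For three decades the list consisted of two infinite families of Delorme~\cite{Del}, one from the Klein quadric and one from maximal arcs, and a single graph of Van den Akker~\cite{Akk}.

Fern\'andez, Ihringer, Lato, and Munemasa~\cite{FILM} added a one-parameter family derived from hyperovals. They also extended the maximal arc construction to families of subspaces in which any two members span the whole space, and so obtained one further graph from Mathon's perp system~\cite{DDHM}. Families of this kind have since been studied by Alderson and Ball~\cite{AB}, who record that Mathon's is still the only known example in odd characteristic. All the new graphs of~\cite{FILM} have a complete multipartite halved graph, and we are not aware of any later additions to the list.

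In this paper we give a family with two parameters. Write $\qn{i}=(q^i-1)/(q-1)$. We prove that for every power of two $q$ and every even $m\geq 4$ there is a distance-biregular graph with intersection array
\begin{equation}\label{main}
\vmat{\qn{m}; & 1, & q+1, & \dfrac{q^2\qn{m-2}}{q+1}, & \qn{m}\\[2ex] q^{m-1}; & 1, & q, & q\qn{m-2}, & q^{m-1}}.
\end{equation}
For odd $m$ the array is not integral, so this decides its existence completely in characteristic two. Both halved graphs are primitive. The case $m=4$ is Delorme's Klein quadric graph, and every array with $m\geq 6$ is new. The main ingredient is a nonlinear set of alternating forms due to Delsarte and Goethals~\cite{DG}.

We also remove the spanning hypothesis from the subspace construction of~\cite{FILM}, replacing it by a condition that is both necessary and sufficient. The enlarged construction contains the family above, as well as a new sporadic graph that comes from the Mathieu dual hyperoval.

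We do not decide whether~\eqref{main} is realized when $q$ is odd and $m\geq 6$. We do show that, if one halved graph is prescribed to be the natural one, this is equivalent to the existence of the corresponding Delsarte--Goethals sets in odd characteristic.

Section~\ref{prelim} fixes notation and gives a criterion for distance-biregularity, and Section~\ref{known} recalls the known examples. Section~\ref{subspaces} treats families of subspaces, and improves a dimension bound of~\cite{FILM} to the best possible one. The new infinite family is constructed in Section~\ref{forms}. In Section~\ref{feasible} we exclude one open case from the table in~\cite{FILM} and list the smallest new parameter sets.

\section{Distance-Biregular Graphs}\label{prelim}

\subsection{Definitions}

Let $G=(Y\cup Z,E)$ be a connected bipartite graph, and write $N_i(u)$ for the set of vertices at distance $i$ from $u$. We call $G$ \emph{distance-biregular} if, for $X\in\{Y,Z\}$, $u\in X$, and $v\in N_i(u)$, the numbers
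\[ c_i^X=|N_1(v)\cap N_{i-1}(u)| \quad\text{and}\quad b_i^X=|N_1(v)\cap N_{i+1}(u)| \]
depend only on $i$ and $X$. The vertices of $X$ then share an eccentricity $d_X$, the \emph{covering radius} of $X$. Let $k$ and $\ell$ be the valencies of the vertices in $Y$ and $Z$, respectively. When $d_Y=d_Z=4$, the \emph{intersection array} is
\[ \vmat{k; & 1, & c_2^Y, & c_3^Y, & k\\ \ell; & 1, & c_2^Z, & c_3^Z, & \ell}. \]

The \emph{halved graphs} $H_Y$ and $H_Z$ are the graphs on $Y$ and on $Z$ in which vertices at distance two in $G$ are joined. When $d_Y=d_Z=4$ they are strongly regular~\cite{Del}. The graph $H_Y$ has valency $k(\ell-1)/c_2^Y$, and its non-adjacent vertices have $kc_3^Y/c_2^Y$ common neighbours. The same holds for $H_Z$ with the cells exchanged.

\subsection{A Criterion}

The next lemma expresses the familiar link between these graphs and $1\frac12$-designs~\cite{Neu} or strongly regular designs~\cite{Hig}.

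\begin{lemma}\label{criterion}
Let $G=(Y\cup Z,E)$ be a bipartite graph with valency $k$ on $Y$ and valency $\ell$ on $Z$. Suppose there are positive integers $c$, $c'$, and $\rho$ such that
\begin{enumerate}
\item distinct vertices of $Y$ have $0$ or $c$ common neighbours, and $0$ occurs;
\item distinct vertices of $Z$ have $0$ or $c'$ common neighbours, and $0$ occurs;
\item any non-adjacent $y\in Y$ and $z\in Z$ are joined by exactly $\rho$ walks of length three.
\end{enumerate}
Then $G$ is distance-biregular with intersection array
\[ \vmat{k; & 1, & c, & \rho/c, & k\\ \ell; & 1, & c', & \rho/c', & \ell}. \]
\end{lemma}

\begin{proof}
Let $y\in Y$. A vertex $z\in Z$ not adjacent to $y$ is at distance three from $y$, and $\rho=c\,|N_1(z)\cap N_2(y)|$. If $y'\in Y\setminus\{y\}$ has no common neighbour with $y$, then all $k$ neighbours of $y'$ lie in $N_3(y)$, and $y'\in N_4(y)$. Such a vertex $y'$ exists for some $y$ by hypothesis. It therefore exists for every $y$, since $|N_2(y)|=k(\ell-1)/c$ does not depend on $y$. This gives the first row of the array, and the second follows by symmetry.
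\end{proof}

\section{Examples}\label{known}

The table below lists the previously known non-regular distance-biregular graphs with girth four and $d_Y=d_Z=4$. It follows the account in~\cite{FILM}.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|l|}
\hline
Origin & $(k,\ell)$ & $(c_2^Y,c_2^Z)$ & Range\\ \hline
Klein quadric~\cite{Del} & $(\qn{4},q^3)$ & $(q+1,q)$ & $q$ a prime power\\
Maximal arcs~\cite{Del} & $(qr-q+r,q^2)$ & $(r,q)$ & $2\leq r<q$ powers of two\\
Hall--Janko graph~\cite{Akk} & $(10,28)$ & $(2,4)$ & \\
Hyperovals~\cite{FILM} & $(q+2,q(q-1)/2)$ & $(2,q/2)$ & $q\geq 8$ a power of two\\
Mathon's perp system~\cite{FILM} & $(21,81)$ & $(3,9)$ & \\ \hline
\end{tabular}
\end{center}

Only in the first row are $c_2^Y$ and $c_2^Z$ consecutive integers. Comparing valencies, we see that~\eqref{main} does not occur in the table when $m\geq 6$.

\section{Generalization of the Subspace Construction}\label{subspaces}

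\subsection{The Generalization}

\begin{const}\label{cosets}
Let $V$ be a finite-dimensional vector space over $\F_q$, and let $\cS$ be a set of $s\geq 2$ subspaces of $V$, each with $\ell$ vectors. The \emph{coset graph} $G(\cS)$ has cells $Y=V$ and $Z=\bigcup_{M\in\cS}V/M$, and each vector is adjacent to the cosets containing it. We call $\cS$ \emph{admissible} if there are positive integers $d$, $\mu$, and $e$ such that
\begin{enumerate}
\item[(S1)] each nonzero vector lies in $0$ or $d$ members of $\cS$, and both values occur;
\item[(S2)] any two distinct members of $\cS$ share exactly $\mu$ vectors;
\item[(S3)] each hyperplane contains $0$ or $e$ members of $\cS$, and $e<s$.
\end{enumerate}
\end{const}

Condition (S3) holds with $e=1$ exactly when any two members span $V$. For $e=1$ and $d\geq 2$, the sufficiency part of the next theorem is the construction in~\cite[Section~5.1]{FILM}.

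\begin{theorem}\label{cosetThm}
The graph $G(\cS)$ is distance-biregular with $d_Y=d_Z=4$ if and only if $\cS$ is admissible. In that case its intersection array is
\[ \vmat{s; & 1, & d, & \rho/d, & s\\ \ell; & 1, & \mu, & \rho/\mu, & \ell}, \qquad\text{where } \rho=\frac{\ell^2(s-e)}{|V|}. \]
\end{theorem}

\begin{proof}
Let $N$ be the $Y\times Z$ biadjacency matrix, and let $J$ denote an all-ones matrix. The $(u,v)$-entry of $NN^T$ is the number of members containing $u-v$. Fix a nontrivial additive character $\psi$ of $\F_q$. The nontrivial characters of $V$ are the maps $\chi=\psi\circ f$ with $f$ a nonzero linear functional, and $\chi$ is trivial on a subspace $M$ exactly when $M\subseteq\ker f$. Hence
\begin{equation}\label{eig}
NN^T\chi=\ell\cdot|\{M\in\cS: M\subseteq\ker f\}|\cdot\chi .
\end{equation}
If $\ker f$ contains no member, then $\chi$ sums to zero on every element of $Z$, so $N^T\chi=0$.

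Suppose $\cS$ is admissible, and put $R=NN^TN-\ell eN$. By (S3) and~\eqref{eig},
\[ R^T\chi=N^T(NN^T-\ell eI)\chi=0 \]
for every nontrivial character $\chi$. So each column of $R$ is constant. Each column has sum $\ell^2(s-e)$, and therefore $R=\rho J$ with $\rho>0$. This is the third hypothesis of Lemma~\ref{criterion}. The first is (S1). Two distinct cosets share $0$ or $\mu$ vectors by (S2), and $0$ occurs because the members are proper subspaces. Thus Lemma~\ref{criterion} gives the stated array.

Conversely, suppose $G(\cS)$ is distance-biregular with $d_Y=d_Z=4$. Then (S1) holds with $d=c_2^Y$. Any two members contain the zero vector, so (S2) holds with $\mu=c_2^Z$. The number of walks of length three from $y\in Y$ to $z\in Z$ is $s+(\ell-1)d$ if $y$ and $z$ are adjacent, and $c_2^Yc_3^Y$ otherwise. Hence $NN^TN=\theta N+c_2^Yc_3^YJ$ for some $\theta$, and
\[ (NN^T)^2=\theta NN^T+s\,c_2^Yc_3^YJ. \]
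By~\eqref{eig}, each hyperplane contains $0$ or $e:=\theta/\ell$ members. Some hyperplane contains a member, so $e$ is a positive integer. As $G(\cS)$ is connected, the members span $V$, so $e<s$.
\end{proof}

\subsection{The Dual Formulation}

Let $\cS$ be admissible. Some hyperplane contains no member of $\cS$, since otherwise~\eqref{eig} would make $NN^T$ a linear combination of $I$ and $J$, contrary to (S1). Also $d<s$, because the members are distinct. Passing to annihilators in the dual space exchanges (S1) with (S3), and it preserves (S2) because $|M+M'|=\ell^2/\mu$ for distinct members. This proves the following.

\begin{corollary}\label{dual}
If $\cS$ is admissible, then so is the family of annihilators of its members, with $d$ and $e$ exchanged.
\end{corollary}

A self-dual family gives a new graph. The \emph{Mathieu dual hyperoval} is a set of $22$ three-dimensional subspaces of $\F_4^6$, all totally isotropic for a nondegenerate Hermitian form, such that any two meet in a one-dimensional subspace and any three meet trivially. For its existence see Del Fra~\cite{DF} or Sheekey~\cite{She}. Coset geometries of dimensional dual hyperovals are well known, and over $\F_2$ Pasini and Yoshiara~\cite{PY} used them to obtain distance-regular graphs.

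\begin{theorem}\label{mathieu}
The coset graph of the Mathieu dual hyperoval is distance-biregular on $4096+1408$ vertices, with intersection array
\[ \vmat{22; & 1, & 2, & 10, & 22\\ 64; & 1, & 4, & 5, & 64}. \]
\end{theorem}

\begin{proof}
We have $s=22$ and $\ell=64$, and (S2) holds with $\mu=4$. A member has $21$ one-dimensional subspaces, and the other $21$ members meet it in distinct ones. So each nonzero vector lies in $0$ or $2$ members. Only $22\cdot 63/2=693$ nonzero vectors are covered, so (S1) holds with $d=2$. Every hyperplane has the form $v^\perp$ with $v\neq 0$, and $M\subseteq v^\perp$ if and only if $v\in M^\perp=M$. Hence (S3) holds with $e=2$, and Theorem~\ref{cosetThm} applies with $\rho=20$.
\end{proof}

This array does not occur in Section~\ref{known}.

\subsection{Restrictions on Parameters}

We return to the case $e=1$ and $d\geq 2$. Let $n=\dim V$, and let $r$ be the codimension of the members. It is shown in~\cite[Section~5.4]{FILM} that $n<4r$ unless the graph is regular. The following proposition gives the sharp bound. Its first step, that $d$ is a power of the characteristic with $d\leq\mu$, is also in~\cite{FILM}.

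\begin{proposition}\label{bound}
Let $\cS$ be admissible with $e=1$ and $d\geq 2$. If $G(\cS)$ is not regular, then $n-2r$ is a positive divisor of $r$. In particular, $n\leq 3r$.
\end{proposition}

\begin{proof}
Here $\ell=q^{n-r}$ and $\mu=q^{n-2r}$, and $\mu>1$ because $d\geq 2$. Counting incidences between the nonzero vectors of one member and the other members gives
\begin{equation}\label{count}
(s-1)(\mu-1)=(d-1)(\ell-1).
\end{equation}
The adjacency matrix $(NN^T-sI)/d$ of $H_Y$ has the rational eigenvalues $(\ell-s)/d$ and $-s/d$. These must be integers, so $d$ divides $\ell$. Next, $\mu(s-1)/d=c_3^Y\leq\ell-1$. By~\eqref{count} this says $\mu(d-1)\leq d(\mu-1)$, that is, $d\leq\mu$. Equality would give $s=\ell$, so $d<\mu$.

Write $\mu=p^a$, $d=p^b$, and $q^r=p^c$ with $p$ prime, so that $1\leq b<a$. Since $\ell\equiv q^r\pmod{\mu-1}$, equation~\eqref{count} shows that $p^a-1$ divides $(p^b-1)(p^c-1)$. It therefore divides
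\[ \bigl(p^{\gcd(a,b)}-1\bigr)\bigl(p^{\gcd(a,c)}-1\bigr). \]
If $a$ does not divide $c$, then both exponents are at most $a/2$, and this positive integer is less than $p^a-1$. So $a$ divides $c$, which means that $n-2r$ divides $r$.
\end{proof}

Equality $n=3r$ holds for Mathon's example. It also holds for dual maximal arcs over $\F_{q^r}$ regarded over $\F_q$, where $q$ is even and $q^r\geq 4$. So the bound is attained for every $r$.

\section{Alternating Forms}\label{forms}

Throughout this section $m\geq 4$ is even and $W$ is an $m$-dimensional vector space over $\F_q$. \emph{Points} and \emph{lines} are the subspaces of $W$ of dimension one and two. The radical of an alternating form on $W$ has even dimension.

\subsection{The Construction}

A \emph{partial form} at a point $P$ is a bilinear map $\varphi\colon P\times W\to\F_q$ that vanishes on $P\times P$. There are $q^{m-1}$ partial forms at each point. An alternating form $A$ on $W$ restricts to a partial form $A_P$ at $P$, and $A_P=A'_P$ if and only if $P$ lies in the radical of $A-A'$.

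Partial forms $\varphi$ at $P$ and $\varphi'$ at $P'$ are \emph{compatible} if $P\neq P'$ and
\[ \varphi(x,x')=-\varphi'(x',x)\qquad\text{for all } x\in P,\ x'\in P'. \]
Restrictions of one alternating form to distinct points are compatible. Given $\varphi$ at $P$ and a point $P'\neq P$, exactly $q^{m-2}$ partial forms at $P'$ are compatible with $\varphi$.

\begin{const}\label{DGconst}
A \emph{Delsarte--Goethals set} is a set $\cC$ of $q^{2m-2}$ alternating forms on $W$ such that the difference of any two distinct members has a radical of dimension $0$ or $2$. Given such a set, let $G(\cC)$ be the bipartite graph in which $Y=\cC$, the cell $Z$ consists of all partial forms at all points, and $A\in\cC$ is adjacent to $A_P$ for every point $P$.
\end{const}

Delsarte and Goethals~\cite{DG} studied sets of alternating forms with any given minimum rank distance. They showed that $q^{2m-2}$ is an upper bound for distance $m-2$, and that sets meeting their bounds are designs. The next lemma is the instance of this that we need, and we prove it by a direct count.

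\begin{lemma}\label{design}
Let $\cC$ be a Delsarte--Goethals set. Every partial form is the restriction of exactly $q^{m-1}$ members of $\cC$. Any two compatible partial forms are both restrictions of exactly $q$ members of $\cC$.
\end{lemma}

\begin{proof}
Fix a partial form $\varphi$ at $P$, let $B=\{A\in\cC: A_P=\varphi\}$, and put $b=|B|$. There are $t=\qn{m-1}$ lines $L$ through $P$. On each of them choose a point $P_L\neq P$. For a partial form $\varphi'$ at $P_L$ compatible with $\varphi$, let $n(L,\varphi')$ be the number of $A\in B$ with $A_{P_L}=\varphi'$. For fixed $L$ these are $q^{m-2}$ numbers with sum $b$.

If $A,A'\in B$ are distinct, then the radical of $A-A'$ contains $P$, so it is a line through $P$. Thus $A_{P_L}=A'_{P_L}$ for exactly one $L$. By the Cauchy--Schwarz inequality,
\[ b(b-1)=\sum_L\sum_{\varphi'}n(L,\varphi')\bigl(n(L,\varphi')-1\bigr)\geq t\left(\frac{b^2}{q^{m-2}}-b\right). \]
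For $b>0$ this rearranges to $b(t-q^{m-2})\leq q^{m-2}(t-1)$. Since $t-q^{m-2}=\qn{m-2}$ and $t-1=q\qn{m-2}$, we obtain $b\leq q^{m-1}$. If equality holds, then every $n(L,\varphi')$ equals $b/q^{m-2}=q$.

The $q^{m-1}$ sets $B$ belonging to the partial forms at $P$ partition $\cC$, and $|\cC|=q^{2m-2}$. So equality holds for every $\varphi$. As the points $P_L$ were arbitrary, both claims follow.
\end{proof}

\begin{theorem}\label{DGthm}
Let $q$ be any prime power and let $\cC$ be a Delsarte--Goethals set. Then $G(\cC)$ is distance-biregular on $q^{2m-2}+q^{m-1}\qn{m}$ vertices, with intersection array~\eqref{main}.
\end{theorem}

\begin{proof}
We check the hypotheses of Lemma~\ref{criterion}. Vertices of $Y$ have valency $\qn{m}$, and vertices of $Z$ have valency $q^{m-1}$ by Lemma~\ref{design}.

The common neighbours of distinct $A,A'\in\cC$ correspond to the points in the radical of $A-A'$, so there are $0$ or $q+1$ of them. The value $0$ occurs, since the number of vertices at distance two from $A$ is
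\begin{equation}\label{valency}
\frac{\qn{m}(q^{m-1}-1)}{q+1}<q^{2m-2}-1.
\end{equation}
By Lemma~\ref{design}, two distinct partial forms have $q$ common neighbours if they are compatible, and none otherwise. The second case occurs for partial forms at the same point.

Finally, let $A\in\cC$ and let $\varphi$ be a partial form at $P=\langle x\rangle$ with $\varphi\neq A_P$. Then
\[ f(y)=\varphi(x,y)-A(x,y) \]
is a nonzero linear functional with $f(x)=0$. For a point $P'=\langle x'\rangle\neq P$, the neighbour $A_{P'}$ of $A$ is compatible with $\varphi$ if and only if $\varphi(x,x')=-A(x',x)=A(x,x')$, that is, if and only if $f(x')=0$. There are $\qn{m-1}-1=q\qn{m-2}$ such points $P'$, and each contributes $q$ walks of length three from $A$ to $\varphi$. So Lemma~\ref{criterion} applies with $c=q+1$, $c'=q$, and $\rho=q^2\qn{m-2}$.
\end{proof}

\begin{example}
For $m=4$ and any $q$, the set of all $q^6$ alternating forms is a Delsarte--Goethals set. The forms with a given point in their radical make up a plane of the Klein quadric, and these planes form one of its two classes. Thus $G(\cC)$ is Delorme's graph.
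\end{example}

\subsection{Even Characteristic}

Let $q$ be a power of two. Put $F=\F_{q^{m-1}}$, let $\Tr\colon F\to\F_q$ be the trace, and take $W=F\oplus\F_q$. For $a,b\in F$ define
\begin{align*}
A^{a,b}\bigl((x,\xi),(y,\eta)\bigr)={}&\Tr(a^2xy)+\Tr(ax)\Tr(ay)+\xi\Tr(ay)+\eta\Tr(ax)\\
&+\Tr\bigl(b(x^qy+xy^q)\bigr).
\end{align*}
This form is $\F_q$-bilinear, and it is alternating because $\Tr(a^2x^2)=\Tr(ax)^2$. Up to notation, these forms and the next lemma are due to Delsarte and Goethals~\cite{DG}. We include the proof because we use it again below.

\begin{lemma}\label{DGset}
The forms $A^{a,b}$ with $a,b\in F$ make up a Delsarte--Goethals set.
\end{lemma}

\begin{proof}
Let $(a,b)\neq(a',b')$, and put $\alpha=a+a'$ and $\beta=b+b'$. Define an $\F_q$-linear map on $F$ by
\[ L_{\alpha,\beta}(x)=\alpha^2x+\beta x^q+(\beta x)^{1/q}. \]
The value of $A^{a,b}-A^{a',b'}$ at $\bigl((x,\xi),(y,\eta)\bigr)$ is
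\[ \eta\Tr(\alpha x)+\Tr\Bigl(y\bigl(L_{\alpha,\beta}(x)+a\Tr(ax)+a'\Tr(a'x)+\xi\alpha\bigr)\Bigr). \]
If $\Tr(\alpha x)=0$, then $\Tr(a'x)=\Tr(ax)$. Hence $(x,\xi)$ lies in the radical $U$ of the difference if and only if
\begin{equation}\label{radical}
\Tr(\alpha x)=0\quad\text{and}\quad L_{\alpha,\beta}(x)=\bigl(\xi+\Tr(ax)\bigr)\alpha.
\end{equation}
Now $L_{\alpha,\beta}(x)^q=\beta^qx^{q^2}+\alpha^{2q}x^q+\beta x$ is a nonzero polynomial of degree at most $q^2$, so $\dim\ker L_{\alpha,\beta}\leq 2$. The vectors of $U$ with $\xi=\Tr(ax)$ form a subspace of codimension at most one in $U$. By~\eqref{radical}, the map $(x,\xi)\mapsto x$ embeds this subspace in $\ker L_{\alpha,\beta}$. Thus $\dim U\leq 3$. As $\dim U$ is even, it is $0$ or $2$. In particular $U\neq W$, so the $q^{2m-2}$ forms are distinct.
\end{proof}

We can now state the main result.

\begin{theorem}\label{mainThm}
Let $q$ be a power of two and let $m\geq 4$ be an integer. A distance-biregular graph with intersection array~\eqref{main} exists if and only if $m$ is even.
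\end{theorem}

\begin{proof}
For even $m$, combine Theorem~\ref{DGthm} with Lemma~\ref{DGset}. For odd $m$ we have $q^2\qn{m-2}\equiv 1\pmod{q+1}$, so $c_3^Y$ would not be an integer.
\end{proof}

The halved graph $H_Y$ has Latin square parameters $\bigl(n^2,\,g(n-1),\,n+g^2-3g,\,g(g-1)\bigr)$, where $n=q^{m-1}$ and $g=\qn{m}/(q+1)$. The halved graph $H_Z$ has parameters
\[ \bigl(q^{m-1}\qn{m},\ q^{m-1}\qn{m-1},\ q^{m-1}\qn{m-2}+q^{m-1}-q^{m-2},\ q^{m-1}\qn{m-2}\bigr). \]
Both are primitive.

Although $A^{a,b}$ is not an additive function of $(a,b)$, the graph belongs to Construction~\ref{cosets}.

\begin{proposition}\label{isCoset}
For the set $\cC$ of Lemma~\ref{DGset}, the graph $G(\cC)$ is the coset graph of an admissible family of $\F_2$-subspaces of $F^2$ with $d=e=q+1$.
\end{proposition}

\begin{proof}
For a point $Q=\langle(x,\zeta)\rangle$ of $W$, let
\[ M_Q=\{(\alpha,\beta)\in F^2:\Tr(\alpha x)=0,\ L_{\alpha,\beta}(x)=\zeta\alpha\}. \]
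This depends only on $Q$, and it is an $\F_2$-subspace because $L_{\alpha,\beta}(x)$ is additive in $(\alpha,\beta)$. Identify $A^{a,b}$ with $(a,b)$. By~\eqref{radical}, the restriction of $A^{a,b}$ to $\langle(x,\xi)\rangle$ has neighbourhood $(a,b)+M_Q$, where $Q=\langle(x,\xi+\Tr(ax))\rangle$. For fixed $a$, the map $(x,\xi)\mapsto(x,\xi+\Tr(ax))$ permutes the points of $W$. So the neighbourhoods of the vertices of $Z$ are precisely the cosets of the subspaces $M_Q$. Distinct vertices of $Z$ have distinct neighbourhoods, since $q<q^{m-1}$.

By Theorem~\ref{cosetThm} the family is admissible with $d=q+1$. As $\ell^2=|F^2|$, we have $\qn{m}-e=\rho=q^2\qn{m-2}$, so $e=q+1$.
\end{proof}

By Corollary~\ref{dual}, the annihilators of the subspaces $M_Q$ also give a graph with array~\eqref{main}. We have not determined whether the two graphs are isomorphic.

\subsection{Odd Characteristic}

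Theorem~\ref{DGthm} holds for every $q$, but to our knowledge no Delsarte--Goethals set is known with $q$ odd and $m\geq 6$. One half of the graph does exist for every $q$. Let $\Gamma$ be the graph on all partial forms in which compatible ones are adjacent, so that $H_Z=\Gamma$ in Theorem~\ref{DGthm}. The next result shows that $\Gamma$ cannot be completed in any other way.

\begin{proposition}\label{converse}
Let $q$ be any prime power, and let $G$ be distance-biregular with intersection array~\eqref{main} and $H_Z\cong\Gamma$. Then $G\cong G(\cC)$ for a Delsarte--Goethals set $\cC$.
\end{proposition}

\begin{proof}
Identify $H_Z$ with $\Gamma$, and let $y\in Y$. Then $N_1(y)$ is a clique of size $\qn{m}$ in $\Gamma$, so it contains exactly one partial form $\varphi_P$ at each point $P$. Define $A^y(x,x')=\varphi_{\langle x\rangle}(x,x')$ for $x\neq 0$, and $A^y(0,x')=0$. This function is linear in $x'$ and vanishes when $x$ and $x'$ are dependent. By compatibility, $A^y(x,x')=-A^y(x',x)$. So $A^y$ is an alternating bilinear form, and its restrictions are the neighbours of $y$.

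Distinct $y,y'\in Y$ have $0$ or $q+1$ common neighbours, so the radical of $A^y-A^{y'}$ has dimension $0$ or $2$. Finally, $|Y|=|Z|q^{m-1}/\qn{m}=q^{2m-2}$.
\end{proof}

\begin{remark}
For $m\geq 6$, a Delsarte--Goethals set cannot be closed under addition in any characteristic. Additive sets of alternating forms are the subject of a conjecture of Cooperstein, recently treated by Santonastaso~\cite{San}, and we claim no novelty for this special case.

To see it, let $q=p^h$. The singular members of an additive set would be the zeros of the Pfaffian, hence the common zeros of $h$ forms of degree $m/2$ in $h(2m-2)$ variables over $\F_p$. By the Ax--Katz theorem~\cite{Katz}, the number of common zeros of $h$ forms of degree $D$ in $\nu$ variables over $\F_p$ is divisible by $p^{\lceil \nu/D\rceil-h}$. Here the exponent is at least $h(3-4/m)>2h$. But the number of singular members is one more than the left side of~\eqref{valency}, namely
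\[ \frac{q^2(q^{2m-3}-q^{m-2}-q^{m-3}+1)}{q^2-1}, \]
which is not divisible by $pq^2$.
\end{remark}

\section{Feasible Parameters}\label{feasible}

The table in~\cite[Section~7]{FILM} leaves open the array
\begin{equation}\label{excluded}
\vmat{14; & 1, & 2, & 6, & 14\\ 27; & 1, & 3, & 4, & 27}.
\end{equation}
A local argument excludes it.

\begin{proposition}\label{pasch}
If a distance-biregular graph with $d_Y=d_Z=4$ has $c_2^Y=2$, $c_2^Z=3$, and $c_3^Z=4$, then $\ell+1$ is a power of two. In particular, no graph has array~\eqref{excluded}.
\end{proposition}

\begin{proof}
Fix $z\in Z$. To each $z'\in N_2(z)$ attach the triple $N_1(z)\cap N_1(z')$. Since $c_2^Y=2$, any two elements of $N_1(z)$ lie in the triple of exactly one $z'$. So the triples form a Steiner triple system on $N_1(z)$.

Let $y\in N_3(z)$. Its four neighbours in $N_2(z)$ give four triples. An element of their union has exactly two common neighbours with $y$, and both are in $N_2(z)$. So it lies on exactly two of the four triples. Hence the triples cover six elements and meet pairwise, that is, they form a Pasch configuration. Distinct vertices $y$ give distinct configurations, as they cannot have four common neighbours.

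Now let $z_1$ and $z_2$ have triples $\{p,a,b\}$ and $\{p,c,d\}$ that meet only in $p$. Apart from $p$, the vertices $z_1$ and $z_2$ have two common neighbours, and these lie in $N_3(z)$. So the two triples lie in two Pasch configurations. Such a configuration is completed either by the triples through $\{a,c\}$ and $\{b,d\}$, or by those through $\{a,d\}$ and $\{b,c\}$. Both possibilities must therefore occur. In particular, the triples through $\{a,c\}$ and $\{b,d\}$ have the same third element.

Define an addition on $N_1(z)\cup\{0\}$ with identity $0$, where $u+u=0$ and $u+v$ is the third element of the triple through distinct $u,v\in N_1(z)$. We have just shown that
\[ (b+p)+c=a+c=b+d=b+(p+c) \]
whenever $b$, $p$, and $c$ are distinct elements of $N_1(z)$ that do not form a triple. The other cases of associativity are immediate. We obtain an elementary abelian $2$-group of order $\ell+1$.
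\end{proof}

The following table gives the array just excluded, the sporadic graph of Theorem~\ref{mathieu}, and the three smallest new members of the infinite family.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|}
\hline
Intersection Array & Halved Graphs & Notes\\ \hline
$\vmat{14;&1,&2,&6,&14\\27;&1,&3,&4,&27}$ &
\begin{tabular}{@{}c@{}}$(729,182,55,42)$\\$(378,117,36,36)$\end{tabular} &
\begin{tabular}{@{}c@{}}Does not exist\\Prop.~\ref{pasch}\end{tabular}\\ \hline
$\vmat{63;&1,&3,&20,&63\\32;&1,&2,&30,&32}$ &
\begin{tabular}{@{}c@{}}$(1024,651,410,420)$\\$(2016,992,496,480)$\end{tabular} &
\begin{tabular}{@{}c@{}}Thm.~\ref{mainThm}\\$q=2$, $m=6$\end{tabular}\\ \hline
$\vmat{22;&1,&2,&10,&22\\64;&1,&4,&5,&64}$ &
\begin{tabular}{@{}c@{}}$(4096,693,152,110)$\\$(1408,336,80,80)$\end{tabular} &
Thm.~\ref{mathieu}\\ \hline
$\vmat{255;&1,&3,&84,&255\\128;&1,&2,&126,&128}$ &
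\begin{tabular}{@{}c@{}}$(16384,10795,7098,7140)$\\$(32640,16256,8128,8064)$\end{tabular} &
\begin{tabular}{@{}c@{}}Thm.~\ref{mainThm}\\$q=2$, $m=8$\end{tabular}\\ \hline
$\vmat{1023;&1,&3,&340,&1023\\512;&1,&2,&510,&512}$ &
\begin{tabular}{@{}c@{}}$(262144,174251,115770,115940)$\\$(523776,261632,130816,130560)$\end{tabular} &
\begin{tabular}{@{}c@{}}Thm.~\ref{mainThm}\\$q=2$, $m=10$\end{tabular}\\ \hline
\end{tabular}
\end{center}

\end{document}
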